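\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\Lo}{\mathbb L}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\begin{abstract}
We give a short proof of the local classification of non-CMC biconservative surfaces in 3-dimensional space forms. A single separation of variables in the Weingarten formula produces the parametrization of the surface and the equation of its profile curve, in all three geometries.
\end{abstract}

\title[Biconservative surfaces by separation of variables]{Biconservative surfaces in three-dimensional space forms by separation of variables}
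\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Let $M^2$ be a surface in the space form $N^3(c)$, $c\in\{0,1,-1\}$, with unit normal $\eta$, shape operator $A$ and mean curvature function $f=\trace A$. The surface is {\it biconservative} when
\begin{equation}\label{eq:bicons}
2A(\grad f)+f\grad f=0 .
\end{equation}
The origin of this equation is recalled in Section~\ref{sec:stress}. It places no restriction on surfaces of constant mean curvature (CMC). Any other solution contains an open set on which $\grad f\neq0$ and, for a suitable choice of $\eta$, $f>0$.

Under these two assumptions, Caddeo, Montaldo, Oniciuc and Piu \cite{CMOP} classified the solutions locally. They are rotational surfaces, and the curvature $k=f/2$ of the profile curve satisfies
\begin{equation}\label{eq:ode}
kk''=\frac74(k')^2+\frac43ck^2-4k^4 .
\end{equation}
The Euclidean case goes back to Hasanis and Vlachos \cite{HV}. One family in $\Hy^3$, absent from \cite{CMOP}, was added by Fu \cite{F} (see also \cite{FO,NO}). Our purpose is to give a simpler proof of the whole classification, this family included. Everything is deduced from the following statement, in which $N^3(c)$ is $\R^3$ or the usual quadric in $\R^4$ or $\Lo^4$.
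\vspace{2mm}

\noindent{\bf Theorem~\ref{teo:main}} (abridged){\bf .}
{\em A biconservative surface in $N^3(c)$ with $f>0$ and $\grad f\ne0$ is locally given by
$$
X(u,v)=\sigma(u)+k(u)^{-3/4}\int_0^vT(w)\,dw,\qquad T''=-\lambda T,
$$
where $\lambda$ is a constant and $\sigma$ is a unit speed curve in a totally geodesic surface, whose curvature $k$ solves \eqref{eq:ode}.}
\vspace{2mm}

Solving $T''=-\lambda T$ gives the surfaces of revolution in $\R^3$ with their explicit profile (Theorem~\ref{teo:r3}), the parametrization in $\Sp^3$ (Theorem~\ref{teo:s3}), and the three families in $\Hy^3$, one for each sign of $\lambda$ (Theorem~\ref{teo:h3}).

The earlier proofs known to us first analyse the Gauss and Codazzi equations and then reconstruct the immersion. In \cite{CMOP}, one computes the connection forms and obtains \eqref{eq:ode} from the Gauss equation. This ODE is then used to verify that the level curves of $f$ lie in parallel planes and, in $\R^3$, that their centres lie on a line. In $\Sp^3$ and $\Hy^3$ it is also integrated once, to find the radii. A description by a directrix and generating curves is used again in the recent 4-dimensional classification \cite{NR}. For a larger class of Weingarten surfaces in $\R^3$, Cho, Hara, Polly and Tada \cite[Section~2]{CHPT} obtain rotational symmetry from the Gauss--Codazzi equations in curvature line coordinates and the fundamental theorem of surfaces.

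Here the immersion comes first and the ODE last. The identity $\eta_{uv}=\eta_{vu}$ says that $T=k^{3/4}X_v$ does not depend on $u$. Differentiating $T$ twice gives $T''=-\lambda T$, with a coefficient that depends on $u$ alone and is therefore constant. This constancy is precisely the first integral of \eqref{eq:ode}. So we need no connection forms, no Gauss equation and no fundamental theorem. There is nothing to verify about planes or centres, and \eqref{eq:ode} never has to be integrated. Since $T'$ is not normalized, the case in which it is a null vector requires no separate argument.

The ingredients are classical. In particular, $\eta_{uv}=\eta_{vu}$ is the Codazzi equation, which we keep in vector form. The opening observation on the principal curvatures is that of \cite{CMOP}; it was read as a linear Weingarten relation by Fu and Li \cite{FL}. Solving for the position vector in adapted coordinates is also a standard device; compare the explicit classifications in \cite{F,FL}. We claim only the shorter argument, not the results.
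\vspace{2mm}

{\bf Conventions.}
Surfaces are smooth, connected and immersed. For $c=0,1,-1$ we let $E$ be, respectively, $\R^3$, $\R^4$ and the Minkowski space $\Lo^4$ of signature $(+,+,+,-)$. Then $N^3(0)=E$, while $N^3(\pm1)$ is the quadric $\langle x,x\rangle=c$, with $x_4>0$ if $c=-1$. The immersion $X$ and the normal $\eta$ are regarded as maps into $E$. The Weingarten formula reads
$$
d\eta=-dX\circ A
$$
in all cases, because $\langle d\eta,X\rangle=-\langle\eta,dX\rangle=0$ when $c\neq0$. If $P\in E$ is spacelike, then $N^3(c)\cap P^\perp$ is a totally geodesic surface. A prime denotes the derivative of a function of one variable.

\section{The stress-bienergy tensor}\label{sec:stress}

This section only explains the terminology. The bienergy of a map $\varphi$ between Riemannian manifolds is $\frac12\int|\tau(\varphi)|^2$, where $\tau(\varphi)=\trace\nabla d\varphi$. Its Euler--Lagrange operator is the bitension field $\tau_2(\varphi)$. Jiang \cite{J} attached to this functional a symmetric tensor $S_2$, further studied in \cite{LMO}, such that $\Div S_2=-\langle\tau_2(\varphi),d\varphi\rangle$. For an isometric immersion, $\Div S_2=0$ thus means that $\tau_2(\varphi)$ is normal. For a surface in $N^3(c)$ this is equation \eqref{eq:bicons}, which we take as the definition, as is done in \cite{CMOP}.

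\section{Biconservative surfaces in $N^3(c)$}\label{sec:main}

We first treat the three ambient spaces together.

\begin{theorem}\label{teo:main}
Let $M^2$ be a biconservative surface in $N^3(c)$ with $f>0$ and $\grad f\neq0$ everywhere. Put $k=f/2$ and $r=k^{-3/4}$. Around each point there are coordinates $(u,v)$ in which $k=k(u)$, $k'\ne0$, the metric is $du^2+r^2dv^2$, the function
\begin{equation}\label{eq:lambda}
\lambda=(r')^2+(9k^2+c)\,r^2
\end{equation}
is constant, and
\begin{equation}\label{eq:X}
X(u,v)=\sigma(u)+r(u)\int_0^vT(w)\,dw,\qquad T''=-\lambda T .
\end{equation}
Moreover, with $P=T(0)$ and $Q=T'(0)$, and after a translation if $c=0$:
\begin{itemize}
\item[(a)] $\langle P,P\rangle=1$, $\langle P,Q\rangle=0$ and $\langle Q,Q\rangle=\lambda$;
\item[(b)] $\langle\sigma,P\rangle=0$ and $\langle\sigma,Q\rangle=-r$;
\item[(c)] $\sigma$ is a unit speed curve in $N^3(c)\cap P^\perp$, its geodesic curvature is $k$, and $k$ solves \eqref{eq:ode}.
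\end{itemize}
\end{theorem}

\begin{proof}
By \eqref{eq:bicons}, $\grad f$ is a principal direction with principal curvature $-k$. Since $\trace A=2k$, the principal curvature along the level curves of $f$ is $3k$. Given $p\in M$, put $u=f-f(p)$. The flow-box theorem gives a function $v$ near $p$, constant along the integral curves of $\grad f$, with $v(p)=0$ and $dv\neq0$. Then $(u,v)$ are coordinates, which we restrict to a rectangle around $(0,0)$. We have $k=k(u)$, $k'\neq0$, $\langle X_u,X_v\rangle=0$ and
\begin{equation}\label{eq:weingarten}
\eta_u=kX_u,\qquad \eta_v=-3kX_v .
\end{equation}

The identity $\eta_{uv}=\eta_{vu}$ gives $4kX_{uv}=-3k'X_v$, that is,
$$
X_{uv}=\frac{r'}{r}\,X_v .
$$
Hence $T=X_v/r$ depends only on $v$. Also $\langle X_{uv},X_u\rangle=0$, so $|X_u|$ depends only on $u$. Reparametrizing $u$ and $v$ separately, which preserves the relations above, we arrange that $|X_u|=|T|=1$. The metric is now $du^2+r^2dv^2$, and
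\begin{equation}\label{eq:v}
X_v=rT,\qquad (X_u)_v=r'T,\qquad \eta_v=-3krT .
\end{equation}

The vectors $T,X_u,\eta$, together with $X$ if $c\neq0$, form an orthonormal basis of $E$. We have $\langle T',T\rangle=0$, and $\langle T',Y\rangle=-\langle T,Y_v\rangle$ for each other member $Y$ of this basis. So \eqref{eq:v} gives
\begin{equation}\label{eq:Tprime}
T'=-r'X_u+3kr\,\eta-cr\,X .
\end{equation}
Differentiating in $v$ and using \eqref{eq:v} again, we get $T''=-\lambda T$, with $\lambda$ as in \eqref{eq:lambda}. By \eqref{eq:lambda}, $\lambda$ depends only on $u$, while $\lambda=-\langle T'',T\rangle$ depends only on $v$. Thus $\lambda$ is constant. Integrating $X_v=rT$ gives \eqref{eq:X}, with $\sigma(u)=X(u,0)$.

It remains to read off (a)--(c). Differentiating $\langle T,T\rangle=1$ twice gives (a). If $c\ne0$, then $\langle X,T\rangle=0$ and $\langle X,T'\rangle=-r$, and at $v=0$ this is (b). If $c=0$, then $\langle\sigma',P\rangle=0$ and $\langle\sigma',Q\rangle=-r'$, so (b) holds up to two additive constants. In this case $\lambda>0$, so $P$ and $Q$ are independent and a translation removes both constants.

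By (b), the unit speed curve $\sigma$ lies in $P^\perp$, so $\sigma''$ is orthogonal to $\sigma'$ and $P$. Also $\langle\sigma'',\eta\rangle=-\langle X_u,\eta_u\rangle=-k$. Hence the acceleration of $\sigma$ in $N^3(c)$ is $-k\eta$, and its geodesic curvature is $k$. Finally, substituting $r=k^{-3/4}$ in \eqref{eq:lambda} gives
\begin{equation}\label{eq:first}
(k')^2=Ck^{7/2}-16k^4-\frac{16}{9}ck^2,\qquad C=\frac{16}{9}\lambda .
\end{equation}
As $k'\neq0$, differentiation yields $kk''=\frac74Ck^{7/2}-32k^4-\frac{16}9ck^2$. Subtracting $\frac74$ times \eqref{eq:first}, we obtain \eqref{eq:ode}.
\end{proof}

We keep this notation from now on, including $C=16\lambda/9$. The case $\lambda>0$ occurs in all three spaces, so we record it here.

\begin{lemma}\label{lem:circles}
If $\lambda>0$, put $t=\sqrt\lambda\,v$, $C_1=-Q/\sqrt\lambda$ and $C_2=P$. Then
\begin{equation}\label{eq:circles}
X=\sigma(u)+\frac{4}{3\sqrt C\,k(u)^{3/4}}\big(C_1(\cos t-1)+C_2\sin t\big),
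\end{equation}
and
\begin{equation}\label{eq:circles-data}
\langle C_i,C_j\rangle=\delta_{ij},\qquad
\langle\sigma,C_1\rangle=\frac{4}{3\sqrt C\,k^{3/4}},\qquad
\langle\sigma,C_2\rangle=0 .
\end{equation}
\end{lemma}

\begin{proof}
We have $T=C_2\cos t-C_1\sin t$ and $r/\sqrt\lambda=4/(3\sqrt C\,k^{3/4})$. So \eqref{eq:X} becomes \eqref{eq:circles}, and (a), (b) of Theorem~\ref{teo:main} become \eqref{eq:circles-data}.
\end{proof}

The next two remarks recover the complementary results of \cite{CMOP}. The proofs in the later sections do not use them.

\begin{remark}
The Gauss curvature of $M$ is $K=c+\det A=c-3f^2/4$. For the metric $du^2+r^2dv^2$, the Laplacian $\Delta=-\Div\grad$ satisfies $\Delta f=-f''+3(f')^2/(4f)$. Therefore \eqref{eq:ode} can be written as
$$
f\Delta f+|\grad f|^2=f^4-\frac43cf^2=\frac{16}{9}K(K-c).
$$
Moreover, $K$ determines $k$ and $r$, so the metric determines $\lambda=|\grad r|^2+(9k^2+c)r^2$. Surfaces in $N^3(c)$ with different values of $\lambda$ are thus not locally isometric.
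\end{remark}

\begin{remark}\label{rem:existence}
Every positive solution $k$ of \eqref{eq:ode} comes from a biconservative surface. Indeed, $r=k^{-3/4}$ satisfies
\begin{equation}\label{eq:r}
r''=(3k^2-c)\,r,\qquad 3(kr)'=-kr' .
\end{equation}
Fix $P\in E$ with $\langle P,P\rangle=1$. In $N^3(c)\cap P^\perp$ take a unit speed curve $\sigma$ of curvature $k$, with unit normal $n$ chosen so that $\sigma''=-kn-c\sigma$ and $n'=k\sigma'$. By \eqref{eq:r}, the nonzero vector
$$
Q=-r'\sigma'+3kr\,n-cr\,\sigma\in P^\perp
$$
is constant. We have $\langle\sigma,Q\rangle=-r$, after translating $\sigma$ along $Q$ if $c=0$. The operator $By=\langle y,P\rangle Q-\langle y,Q\rangle P$ is skew-adjoint, with $B\sigma=rP$ and $Bn=-3krP$. Hence $X=e^{vB}\sigma(u)$ is an immersion into $N^3(c)$ with unit normal $\eta=e^{vB}n(u)$, and \eqref{eq:weingarten} holds. So $f=2k(u)$ and $X$ is biconservative.

Since $BP=Q$ and $BQ=-\lambda P$, where $\lambda=\langle Q,Q\rangle$, this immersion is \eqref{eq:X} with $T=e^{vB}P$. In view of \eqref{eq:Tprime}, every surface of Theorem~\ref{teo:main} arises in this way. It is therefore rotational in the sense of \cite{dCD}, as the isometries $e^{vB}$ fix $\{P,Q\}^\perp$ pointwise. The first equation in \eqref{eq:r} and the construction of the surface from its profile appear in \cite{MP}. A constant generator of rank two is used in \cite{B} for a related Lorentzian problem.
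\end{remark}

\section{Biconservative surfaces in Euclidean space}

For $c=0$, the identity \eqref{eq:lambda} also determines the profile curve explicitly.

\begin{theorem}[\cite{CMOP,HV}]\label{teo:r3}
A biconservative surface in $\R^3$ with $f>0$ and $\grad f\neq0$ everywhere is locally a surface of revolution. Up to an isometry of $\R^3$, it is locally parametrized by $(\rho\cos t,\rho\sin t,z(\rho))$, where
$$
z(\rho)=\frac{3}{2D}\left(\rho^{1/3}\sqrt{D\rho^{2/3}-1}+\frac1{\sqrt D}\arcosh\big(\sqrt D\,\rho^{1/3}\big)\right),
$$
$D$ is a positive constant and $\rho>D^{-3/2}$.
\end{theorem}

\begin{proof}
By \eqref{eq:lambda}, $\lambda>0$, so Lemma~\ref{lem:circles} applies. Complete $C_1,C_2$ to an orthonormal basis by $C_3$, and put $\rho=r/\sqrt\lambda$ and $z=\langle\sigma,C_3\rangle$. Then $\sigma=\rho\,C_1+z\,C_3$, and
$$
X=\rho(u)\,(C_1\cos t+C_2\sin t)+z(u)\,C_3
$$
is a surface of revolution. Dividing \eqref{eq:lambda} by $\lambda$, we find
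$$
(z')^2=1-(\rho')^2=9k^2\rho^2=\frac1{D\rho^{2/3}},\qquad D=\frac{\lambda^{4/3}}9 .
$$
Since $\rho'\ne0$, we have $D\rho^{2/3}>1$ and $dz/d\rho=\pm(D\rho^{2/3}-1)^{-1/2}$. Set $\sqrt D\rho^{1/3}=\cosh s$ with $s>0$. Then $dz=\pm3D^{-3/2}\cosh^2s\,ds$. Up to a reflection and a translation, $z=\frac32D^{-3/2}(\sinh s\cosh s+s)$, which is the stated formula.
\end{proof}

\section{Biconservative surfaces in the sphere}

For $c=1$ no further computation is needed.

\begin{theorem}[\cite{CMOP}]\label{teo:s3}
A biconservative surface in $\Sp^3\subset\R^4$ with $f>0$ and $\grad f\neq0$ everywhere has local parametrizations
$$
X(u,t)=\sigma(u)+\frac{4}{3\sqrt C\,k(u)^{3/4}}\big(C_1(\cos t-1)+C_2\sin t\big).
$$
Here $C>0$ is a constant, and $C_1,C_2\in\R^4$ are constant vectors satisfying \eqref{eq:circles-data}. The unit speed curve $\sigma$ lies in the totally geodesic sphere $\Sp^3\cap C_2^\perp$, and its geodesic curvature $k$ is a positive nonconstant solution of
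$$
kk''=\frac74(k')^2+\frac43k^2-4k^4 .
$$
\end{theorem}

\begin{proof}
By \eqref{eq:lambda}, $\lambda>0$. Apply Lemma~\ref{lem:circles} and Theorem~\ref{teo:main}\,(c).
\end{proof}

\section{Biconservative surfaces in $\Hy^3$}

For $c=-1$, put
$$
W=\frac{9|\grad f|^2}{16f^2}+\frac{9f^2}{4}-1 .
$$
Then \eqref{eq:lambda} reads $\lambda=r^2W$. Thus $r^2W$ is locally constant, hence constant on $M$. So $W$ is everywhere positive, everywhere negative, or identically zero.

\begin{theorem}[\cite{CMOP} for (a) and (b), \cite{F} for (c)]\label{teo:h3}
A biconservative surface in $\Hy^3\subset\Lo^4$ with $f>0$ and $\grad f\neq0$ everywhere has local parametrizations of the following form, with constant vectors $C_1,C_2\in\Lo^4$.
\begin{enumerate}
\item[(a)] If $W>0$, then $X$ is given by \eqref{eq:circles} and \eqref{eq:circles-data} for a constant $C>0$, and $\sigma$ lies in $\Hy^2=\Hy^3\cap C_2^\perp$.

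\item[(b)] If $W<0$, then, for a constant $C<0$,
$$
X(u,t)=\sigma(u)+\frac{2\sqrt2}{3\sqrt{-C}\,k(u)^{3/4}}\big(C_1(e^t-1)+C_2(e^{-t}-1)\big),
$$
where $\langle C_i,C_i\rangle=0$, $\langle C_1,C_2\rangle=-1$,
$$
\langle\sigma,C_1\rangle=\langle\sigma,C_2\rangle=-\frac{2\sqrt2}{3\sqrt{-C}\,k^{3/4}},
$$
and $\sigma$ lies in $\Hy^2=\Hy^3\cap(C_1-C_2)^\perp$.

\item[(c)] If $W=0$, then
$$
X(u,v)=\sigma(u)+\frac1{k(u)^{3/4}}\Big(\frac{v^2}{2}\,C_1+v\,C_2\Big),
$$
where $\langle C_1,C_1\rangle=\langle C_1,C_2\rangle=0$, $\langle C_2,C_2\rangle=1$, $\langle\sigma,C_1\rangle=-k^{-3/4}$, and $\sigma$ lies in $\Hy^2=\Hy^3\cap C_2^\perp$.
\end{enumerate}
In each case $\Hy^2$ is totally geodesic, $\sigma$ has unit speed, and its geodesic curvature $k$ is a positive nonconstant solution of
$$
kk''=\frac74(k')^2-\frac43k^2-4k^4 .
$$
\end{theorem}

\begin{proof}
The numbers $W$, $\lambda$ and $C$ have the same sign, so (a) is Lemma~\ref{lem:circles}.

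For (b), put $\mu=\sqrt{-\lambda}=\frac34\sqrt{-C}$, $t=\mu v$ and
$$
C_1=\frac1{\sqrt2}\Big(\frac Q\mu+P\Big),\qquad C_2=\frac1{\sqrt2}\Big(\frac Q\mu-P\Big).
$$
Then $T=(C_1e^t-C_2e^{-t})/\sqrt2$, and \eqref{eq:X} is the stated parametrization, its coefficient being $r/(\sqrt2\mu)$. The inner products follow from Theorem~\ref{teo:main}\,(a),\,(b), and $C_1-C_2=\sqrt2P$.

For (c), we have $T=P+vQ$, and we take $C_1=Q$ and $C_2=P$.

In all three cases $\Hy^2=\Hy^3\cap P^\perp$, so the last assertion is Theorem~\ref{teo:main}\,(c).
\end{proof}

\begin{remark}
In the arXiv version of \cite{CMOP}, the parametrization in (b) is stated with $4$ in place of $2\sqrt2$. This is a misprint, and the proof given there leads to $2\sqrt2$ as well. The value is forced by the other conditions: if the coefficient is $a>0$ and $\langle\sigma,C_i\rangle=-b$, then $\langle X,X\rangle=-1+4a(a-b)(\cosh t-1)$, so $X$ lies in $\Hy^3$ only when $a=b$.
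\end{remark}

\begin{remark}
In cases (a), (b) and (c), the level curves of $f$ are arcs of circles, hyperbolas and parabolas of $\Lo^4$, respectively. All three cases occur, by Remark~\ref{rem:existence}. Indeed, for a solution with $k(0)=1/4$ we have $W=9k'(0)^2-7/16$ at $u=0$, and this is positive, negative or zero for suitable $k'(0)\neq0$.
\end{remark}

\end{document}
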